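\documentclass[12pt]{article}
\usepackage{amsmath}
\usepackage{amsthm}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\def\R{{\mathbf{R}}}
\def\C{{\mathbf{C}}}
\def\Z{{\mathbf{Z}}}
\def\M{{\mathcal{M}}}
\def\Rea{\operatorname{Re}}
\def\diam{\operatorname{diam}}
\def\osc{\operatorname{osc}}
\begin{document}
\title{The rate of approximation by zeros of polynomials with positive coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}
Every limit zero distribution of polynomials with positive coefficients lies within quadratic Wasserstein distance $C/\sqrt n$ of the zero distribution of such a polynomial of degree $n$, with an absolute constant $C$. This is best possible. For potentials, the worst-case error is $n^{-1+o(1)}$, but not $O((\log n)/n)$.
\smallskip

MSC Primary: 30C15, secondary: 31A05, 41A25.
\smallskip

Keywords: positive coefficients, zeros, potential, sweeping out, Wasserstein distance.
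\end{abstract}

\section{Introduction and results}
Ghosh and Zeitouni, in their work on random polynomials \cite{GZ}, asked which measures can be approximated by the zeros of polynomials with positive coefficients. Bergweiler and Eremenko \cite{BE} found the answer. Here we determine how large the degree has to be for a given accuracy.

The empirical measure $\mu[P]$ of a polynomial $P$ of degree $n$ gives mass $1/n$ to each zero, counted with multiplicity. We regard measures as living on the Riemann sphere $\overline\C$, realized as a sphere of diameter $1$ in $\R^3$, with chordal distance $[z,\zeta]$ and normalized area $\sigma$. Let $\M$ be the set of probability measures $\mu$ on $\overline\C$ which are invariant under complex conjugation and whose potential
$$u(z)=\int_{|\zeta|\le1}\log|z-\zeta|\,d\mu(\zeta)+\int_{1<|\zeta|<\infty}\log\left|1-\frac z\zeta\right|d\mu(\zeta)$$
satisfies $u(z)\le u(|z|)$. Let $\mathcal P_n$ be the set of polynomials of degree $n$ whose $n+1$ coefficients are all positive.
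\medskip

\noindent{\bf Theorem A} \cite{BE}. {\em The weak closure of the set of measures $\mu[P]$, $P\in\bigcup_n\mathcal P_n$, is $\M$.}
\medskip

The proof in \cite{BE} ends by raising a polynomial to a high power, using a theorem of De Angelis \cite{DA}, and gives no bound for the degree. The theorem of De Angelis has since been extended by Tan and To \cite{TT} and by Michelen and Sahasrabudhe \cite{MS1}, and the angular distribution of measures in $\M$ was studied in \cite{EF}. We know of no earlier rate of approximation in Theorem~A.

The Wasserstein distance $W_p(\mu,\nu)$ is the minimum of $(\int[z,\zeta]^p\,d\pi)^{1/p}$ over the measures $\pi$ with marginals $\mu$ and $\nu$. It metrizes weak convergence.
\medskip

\noindent{\bf Theorem 1.} {\em There is an absolute constant $C$ such that for every $\mu\in\M$ and every $n\ge1$ there exists $P\in\mathcal P_n$ with
$$W_2(\mu[P],\mu)\le C/\sqrt n.$$
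Moreover, with an absolute constant $c>0$, for all $1\le p<\infty$,
\begin{equation}\label{allp}
c\,n^{-1/\max(p,2)}\le\sup_{\mu\in\M}\ \inf_{P\in\mathcal P_n}W_p(\mu[P],\mu)\le C\,n^{-1/\max(p,2)}.
\end{equation}}

The lower bound holds even if the $n$ zeros are placed arbitrarily; see \cite{Q,S} for this unconstrained problem. So positivity of the coefficients does not affect the worst-case order of approximation.

The situation is more delicate for potentials. Put
$$\Pi_\mu(z)=\int\log[z,\zeta]\,d\mu(\zeta),\qquad d(\mu,\nu)=\int|\Pi_\mu-\Pi_\nu|\,d\sigma.$$
Note that $\Pi_\mu(z)=u(z)-\frac12\log(1+|z|^2)+\mathrm{const}$. Without conditions on the coefficients, subharmonic functions can be approximated by logarithms of moduli of entire functions with logarithmic error, and often with bounded mean error; see Yulmukhametov \cite{Y} and Lyubarskii and Malinnikova \cite{LM}. This suggests an error $O((\log n)/n)$ in our problem. The exponent of $n$ is correct, but the bound itself is false.
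\medskip

\noindent{\bf Theorem 2.} {\em For every $\varepsilon>0$ and all sufficiently large $n$,
$$c\,\frac{\log n\,\log\log n}{n}\le\sup_{\mu\in\M}\ \inf_{P\in\mathcal P_n}d(\mu[P],\mu)\le n^{-1+\varepsilon},$$
where $c>0$ is an absolute constant.}
\medskip

We have not been able to determine the exact order in Theorem~2.

From \cite{BE} we take the ideas of sweeping the Riesz measure away from the positive ray and of shifting the variable. Positivity comes from the saddle point method, as in \cite{DA,BES}. The difficulty is that ordinary sweeping destroys the inequality $u(z)\le u(|z|)$. The remedy in \cite{BE} is to make $u$ radial near the positive ray first, which moves all of the mass. Instead we sweep under the constraint that the inequality is nearly preserved. This is an obstacle problem whose obstacle depends on the solution, and the main point (Lemma~\ref{key}) is that its contact set stays away from the ray. For harmonic functions, statements of this kind go back to the theorem of Marcinkiewicz on characteristic functions; quantitative versions are in \cite{MS2}.

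Throughout, $w=x+iy$, and $D(a,r)$ is an open disc. The letters $c,C$ denote positive constants that may change from line to line. Standard facts and two auxiliary lemmas are collected in the Appendix.

\section{Sweeping out under a constraint}
We call a domain $G$ {\em admissible} if it contains the segment $[w,\overline w]$ for every $w\in G$. For $\lambda>0$, let $\mathcal R_\lambda(G)$ be the set of subharmonic functions $V\not\equiv-\infty$ in $G$ with
$$V(\overline w)=V(w)\le V(x)+\lambda .$$
We call $V\in\mathcal R_\lambda(G)$ {\em $\lambda$-extremal} if it is of class $C^1$ and harmonic outside
$$Z=\{w\in G\colon V(w)=V(x)+\lambda\}.$$
The set $Z$ is then closed in $G$ and disjoint from $\R$. The function $F=V_x-iV_y$ is continuous, real on $\R$ and holomorphic outside $Z$. Since $V(w)-V(x)$ is maximal on $Z$,
\begin{equation}\label{jump}
F(w)=F(x),\qquad w\in Z.
\end{equation}
Extremality is preserved by real translations, dilations, addition of affine functions of $x$, and multiplication of $V$ and $\lambda$ by the same positive number.

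\begin{lemma}\label{sweep}
Let $\Omega$ and $G$ be admissible, with $\Omega$ relatively compact in $G$, and let $v\in\mathcal R_1(G)$. There is $V\in\mathcal R_1(G)$ such that $V\ge v$, $V=v$ outside $\overline\Omega$, and $V$ is $1$-extremal in $\Omega$.
\end{lemma}
\begin{proof}
The functions in $\mathcal R_1(G)$ equal to $v$ outside $\overline\Omega$ are locally uniformly bounded above. The upper regularization $V$ of their supremum belongs to the same family, so it is the largest member.

Let $a\in\Omega\cap\R$. By Theorem~C(a) there is a small disc centered at $a$ such that $V\le V(a)+\frac12$ in it and $V\ge V(a)-\frac12$ on its boundary. Replacing $V$ in this disc by its Poisson integral gives a member of the family. Hence $V$ is harmonic near $a$, and $\psi=V|_\R$ is real analytic in $\Omega$. It follows that the set where $V(w)<\psi(x)+1$ is open. Poisson modification in small symmetric pairs of discs shows that $V$ is harmonic there. By Theorem~C(b), $V$ is continuous in $\Omega$.

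The continuous function $g=\psi(x)+1-V$ is non-negative, and $\Delta g=\psi''(x)$ where $g>0$. So locally $g+C|w|^2$ is subharmonic for some $C$. Thus $\Delta V$ is locally bounded, and $V\in C^1(\Omega)$.
\end{proof}

For an extremal function $V$ and real $a$ put
$$M(a,r)=\max_{|w-a|\le r}|F(w)-F(a)|.$$

\begin{lemma}\label{three}
Unless $M(a,\cdot)\equiv0$, $\log M(a,r)$ is a convex function of $\log r$ with slope at least $1$.
\end{lemma}
\begin{proof}
Assume $a=F(a)=0$, and let $M(0,r_i)\le Kr_i^\alpha$ for $i=1,2$, where $K,\alpha>0$ and $r_1<r_2$. Suppose that the maximum of $|F(w)|/|w|^\alpha$ for $r_1\le|w|\le r_2$ exceeds $K$, and take a maximum point $w$ of least modulus. The maximum principle gives $w\in Z$. By \eqref{jump} we must have $|x|>r_1$, and then the value at $x$ is larger, a contradiction. This proves convexity. The slope is at least $1$ because $M(0,r)=O(r)$ as $r\to0$.
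\end{proof}

\begin{lemma}\label{blow}
Let $V_j$ be $\lambda_j$-extremal in discs about $0$ that exhaust the plane. Suppose that $V_j(0)=F_j(0)=0$ and $M_j(0,r)\to r^\alpha$ for all $r>0$, where $\alpha\ge1$. Then a subsequence converges locally uniformly to a subharmonic function $V$ with
$$V(w)=\Rea\frac{\omega w^{\alpha+1}}{\alpha+1}\quad\text{for }y\ge0,\qquad\text{where }|\omega|=1.$$
\end{lemma}
\begin{proof}
The $V_j$ are locally uniformly Lipschitz, so we may assume $V_j\to V$. The functions $s_j=\alpha\log|w|-\log|F_j|$ are superharmonic outside $Z_j\cup\{0\}$, and $s_j\ge-o(1)$ locally uniformly in $\C\setminus\{0\}$. By \eqref{jump}, $|F_j(w)|\le|x|^\alpha+o(1)$ on bounded parts of $Z_j$. Let $D$ be a disc with closure in the upper half-plane. Then there is $\kappa>0$ such that $s_j>\kappa$ on $Z_j\cap D$ for large $j$. So $t_j=\min(s_j,\kappa)$ is superharmonic in $D$.

We claim that $t_j\to0$ in $L^1_{\rm loc}(D)$. Otherwise a subsequence tends to a positive superharmonic function, and by Theorem~B we have $s_j\ge\kappa'>0$ on a closed disc $E\subset D$. Let $E'$ be the union of $E$ and its mirror image. Choose an annulus $\mathcal A=\{r_1<|w|<r_2\}$ containing $E'$, and let $b$ be the harmonic measure of $E'$ in $\mathcal A$. It is even in $y$, and smooth up to the boundary in $\mathcal A\setminus E'$. Hence for small $\theta\in(0,\kappa')$ and non-real $w\in\overline{\mathcal A}$,
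$$\theta b(w)\le\alpha\log\frac{|w|}{r_1},\qquad\text{and}\qquad \theta\bigl(b(w)-b(x)\bigr)<\alpha\log\frac{|w|}{|x|}\quad\text{if }|x|\ge r_1 .$$
The minimum of $s_j-\theta b$ over the closure of $\mathcal A\setminus E'$ is attained on the boundary or on $Z_j$. By \eqref{jump} and the second inequality, it is not attained at a point of $Z_j$ with $|x|\ge r_1$. At the other points of $Z_j$ the value is at least $-o(1)$ by the first inequality, and the same bound holds on the boundary. Thus $s_j\ge\theta b-o(1)$ in $\mathcal A$. This contradicts $M_j(0,r)\to r^\alpha$ for $r_1<r<r_2$, and proves the claim.

By Theorem~B, $\nabla t_j\to0$ in $L^1_{\rm loc}(D)$. Since $t_j=\kappa$ on the support of $\Delta V_j$, for every test function $\chi$ in $D$ we have
$$\kappa\int\chi\,\Delta V_j=\int\chi t_j\,\Delta V_j=-\int\nabla(\chi t_j)\cdot\nabla V_j\to0.$$
So $V$ is harmonic in the upper half-plane. There $F_j\to V_x-iV_y$ in $L^1_{\rm loc}$, and the claim gives $|V_x-iV_y|=|w|^\alpha$. The lemma follows.
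\end{proof}

\begin{lemma}\label{doubling}
For every $\alpha_0\ge1$ there is $c_0\in(0,\frac12)$ with the following property. If $V$ is $\lambda$-extremal near $\overline{D(a,r)}$, and
$$M(a,r)\le2^{\alpha_0}M(a,r/2),\qquad\lambda\le c_0rM(a,r),$$
then $V$ is harmonic in $D(a,c_0r)$, $F'(a)>0$, and $|F'-F'(a)|\le F'(a)/10$ in this disc.
\end{lemma}
\begin{proof}
Let $V_j$ be a counterexample for $c_0=1/j$, normalized by $a=0$, $r=1$, $V_j(0)=F_j(0)=0$ and $M_j(0,1)=1$. For $r\le\frac12$ the slopes in Lemma~\ref{three} lie in $[1,\alpha_0]$. Along a subsequence, $\log M_j(0,r)$ converges to a convex function of $\log r$, whose slope has a limit $\alpha\ge1$ as $r\to0$. Let $r_j\to0$ sufficiently slowly, and replace $V_j$ by $V_j(r_jw)/(r_jM_j(0,r_j))$. Then Lemma~\ref{blow} applies, the new $\lambda_j$ tend to $0$, and $jr_j\to\infty$.

The limit satisfies $V(\overline w)=V(w)\le V(x)$. Thus $V_y(x+i0)\le0$, while subharmonicity gives $V_y(x+i0)\ge0$. So $\omega=\pm1$ and $\alpha$ is an integer. Unless $\alpha=\omega=1$, there is $w$ with $y>0$ and $\omega w^{\alpha+1}=1$, and then $V(w)>V(x)$. Hence $V=\frac12\Rea w^2$.

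Suppose that there are points $x_j+iy_j\in Z_j\cap D(0,1)$, $y_j>0$, for infinitely many $j$. The difference $V_j(x_j+it)-V_j(x_j)$ is positive for $t=y_j$ and negative for $t=2$. So it vanishes at some $t_j\in(0,2)$. For fixed $t>2$ we have $|M_j(x_j,t)-t|\le2+o(1)$. Taking $t$ large and using Lemma~\ref{three}, we see that the slope of $\log M_j(x_j,r)$ tends to $1$, uniformly for $r$ in any interval $(0,T]$. Therefore we can apply Lemma~\ref{blow} with $\alpha=1$ after rescaling about $x_j$ by the factor $t_j$. The limit equals $\frac12\Rea(\omega w^2)$ for $y\ge0$ and vanishes at $i$, so it is $\pm x|y|$. This function is not subharmonic, a contradiction.

Thus the $V_j$ are eventually harmonic in $D(0,1)$, and $F_j'\to1$ locally uniformly there. As $jr_j\to\infty$, this contradicts the choice of $V_j$.
\end{proof}

\begin{lemma}\label{key}
Let $\beta>0$ and $T\ge T_0(\beta)$. Let $V$ be $1$-extremal in $D(a,r)$. Suppose that, after subtraction of an affine function of $x$, we have $V\le T$ in this disc and $V\ge-T$ on its real diameter. If $\rho\le T^{-\beta}r$, then $V$ is harmonic in $D(a,\rho)$, and for some $b\ge0$
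$$|F'-b|\le b/10+\rho^{-2}\quad\text{in }D(a,\rho).$$
\end{lemma}
\begin{proof}
Let $a=0$, $r=1$. We first show that $M(0,\frac18)\le CT$. For this we may shrink the disc slightly, so that $m=\sup_{-1<x<1}(1-|x|)|F(x)|$ is finite. Fix $x$, put $t=(1-|x|)/8$, and let $S$ be the maximum of $|F|$ on $[x-2t,x+2t]$. The Riesz representation of $T-V\geq0$ gives $\int_{D(x,2t)}|F|\le CTt$. By \eqref{jump}, $\max(|F|,S)$ is subharmonic in $D(x,2t)$. Hence
\begin{equation}\label{MS}
M(x,t)\le2S+CT/t.
\end{equation}
Suppose that $M(x,t)\le8M(x,t/2)$, and use Lemma~\ref{doubling} with $\alpha_0=3$. Either $M(x,t)<1/(c_0t)$, or its conclusion holds. In the latter case $F'(x)\le CT/t^2$, because $|V|\le T$ on the diameter. Then $M(x,c_0t/2)\le CT/t$, and Lemma~\ref{three} gives $M(x,t/2)\le CT/t$. So in all cases $M(x,t/2)\le S/4+CT/t$. By the mean value theorem,
$$|F(x)|\le M(x,t/2)+2T/t\le S/4+CT/t.$$
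Thus $m\le m/3+CT$, and \eqref{MS} yields $M(0,\frac18)\le CT$.

It suffices to treat $\rho=T^{-\beta}$. If $2\rho M(0,2\rho)<1$, then $Z$ does not meet $D(0,2\rho)$, and Cauchy's estimate gives the result with $b=0$. Otherwise $M(0,t)\ge1/(2\rho)$ for $t\ge2\rho$. Since $M(0,\frac18)\le CT$, there is a dyadic $t\in[\sqrt\rho,\frac18]$ with $M(0,t)\le2^{\alpha_0}M(0,t/2)$, where $\alpha_0=\max(1,3/\beta)$. For large $T$ we have $c_0tM(0,t)\ge1$ and $c_0t\ge\rho$, so Lemma~\ref{doubling} applies.
\end{proof}

\section{Potentials with a margin}
Given $\mu\in\M$ and $n$, put $U(w)=nu(e^w)$. This is a subharmonic function on the cylinder $\C/2\pi i\Z$; we always take $|y|\le\pi$. Its restriction $\phi$ to $\R$ is convex, with slope in $[0,n]$. Put
$$H(x,r)=\tfrac12\bigl(\phi(x+r)+\phi(x-r)\bigr)-\phi(x).$$
By convexity, $H(x,r)/r$ is non-decreasing in $r$, and $H(x,r)\le H(x',r+|x-x'|)$. There is also an affine function $\ell$ with $\ell(x)=\phi(x)$ and $|\phi-\ell|\le H(x,r)$ on $[x-r,x+r]$.

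Both upper bounds will be deduced from the following statement.
\medskip

\noindent{\bf Proposition.} {\em For every $q\ge1$ there are $A$ and $C$ with the following property. Let $\mu\in\M$, let $n$ be even, and let $X\ge10$. Suppose that $B\colon[-X,X]\to[A,\infty)$ satisfies
\begin{gather}
|\log B(x)-\log B(x')|\le|x-x'|,\qquad\int_{-X}^X\frac{dx}{B(x)}\le1,\label{B1}\\
U(w)\le U(x)-B(x)y^2,\qquad H(x,1)\le B(x)^q\qquad(|x|\le X).\label{B2}
\end{gather}
Then there is $P\in\mathcal P_n$ with
$$W_2(\mu[P],\mu)\le C\bigl(n^{-1/2}+e^{-X}\bigr),\qquad d(\mu[P],\mu)\le C\bigl(n^{-1}(\log n)^{3/2}+e^{-X}\bigr).$$}

\noindent{\em Proof.} Constants may depend on $q$. We choose $A$ large, so that constants and logarithms are absorbed by powers of $B$. Put $\delta=1/100$.

The sub-mean inequality and \eqref{B2} give $H(x,r)\ge B(x)r^2/6$ for $r\le1$ and $|x|\le X-1$. For such $x$ define $R(x)$ by $H(x,R(x))=R(x)^{-1/2}$. We write $B,R$ for $B(x),R(x)$. The properties of $H$ imply
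\begin{equation}\label{R}
|R(x)-R(x')|\le|x-x'|,\qquad B^{-2q/3}\le R\le3B^{-2/5}.
\end{equation}
In particular, $H(x,R)\ge B^{1/5}/2$.
\medskip

\noindent 1. We first create a margin at one place and one scale. In this step $B=B(a)$. Let $|a|\le X-1$ and $R(a)\le r\le32B^{-2/5}$. We construct a subharmonic function $U_{a,r}\ge U$, even in $y$ and equal to $U$ outside $D(a,B^\delta r)$, such that $U_{a,r}(w)\le U_{a,r}(x)+1$ everywhere and
\begin{gather}
U_{a,r}(w)\le U_{a,r}(x)+1-B^{1/5-\delta}y^2/r^2,\qquad w\in D(a,r),\label{loc1}\\
U_{a,r}(x)\le\phi(x)+B^{1/5},\qquad\iint(U_{a,r}-U)\,dx\,dy\le B^{1/5+\delta}r^2.\label{loc2}
\end{gather}

Let $J=\lceil2q/\delta\rceil$ and $\Lambda=B^{\delta/(10J)}$. Since $1\le H(a,r)\le H(a,\Lambda^Jr)\le B^q$, there is $s=\Lambda^jr$ with $0\le j<J$ such that, with $t=\Lambda s$,
$$H_1:=H(a,t)\le B^{\delta/2}H_0,\qquad\text{where }H_0:=H(a,s).$$
Note that $t\le B^{\delta/10}r$. Apply Lemma~\ref{sweep} to $U$ with $G=D(a,t)$ and $\Omega=D(a,t/2)$, and extend the resulting $V$ by $U$. Let $\ell$ be the affine function associated with $H(a,t)$. Then $V\le\ell+H_1$ in $G$ by the maximum principle, and $V\ge\ell-H_1$ on the real diameter. By Lemma~\ref{key} with $T=B^q$ and small $\beta=\beta(q)$, the function $V$ is harmonic in $D(a,4s)$, and $|F'-b|\le b/10+s^{-2}$ there.

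If $bs^2\ge H_0/128$, then $\Rea F'\ge b/2$, so $V(w)\le V(x)-by^2/4$ in $D(a,s)$. In this case put $V^*=V$.

Otherwise $|F'|\le H_0/(64s^2)$, and $|V-\ell_1|\le H_0/8$ in $D(a,4s)$ for an affine function $\ell_1(x)$. The concave function $\ell_1+H_0/8-\phi$ is non-negative on $(a-4s,a+4s)$. By the definition of $H_0$ it is at least $H_0$ at $a$, hence at least $3H_0/4$ on $[a-s,a+s]$. So $V-U\ge H_0/2$ in $D(a,s)$. In this case put
$$V^*=\max\left\{U,\ V+\frac{H_0}4\left(\Rea\frac{(w-a)^2}{t^2}-1\right)\right\}\quad\text{in }G,$$
and $V^*=U$ elsewhere. The second expression is at most $U$ near $\partial G$, so $V^*$ is subharmonic. It is at least $U$ in $D(a,s)$.

In both cases $U\le V^*\le V$ and $V^*(w)\le V^*(x)+1$ everywhere, and
$$V^*(w)\le V^*(x)+1-cH_0y^2/t^2\quad\text{in }D(a,s).$$
Moreover $V^*-\phi\le2H_1$ on $\R$, and $\iint(V^*-U)\le\pi t^2H_1$ by the sub-mean inequality for $U$ at $a$. So we can take $U_{a,r}=U+\theta(V^*-U)$ with $\theta=B^{1/5}/(2H_1)\le1$.
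\medskip

\noindent 2. Put
$$U_1=U+\sum B(a)^{-2\delta}(U_{a,r}-U),$$
where the sum is over the finitely many pairs from Step~1 for which $r$ is a power of $2$ and $a\in r\Z$. By \eqref{R}, a given $x$ satisfies $|x-a|\le B(a)^\delta r$ for at most $CB^\delta\log B$ pairs. So near every vertical line, $U_1$ is a convex combination of $U$ and some $U_{a,r}$, with weight at least $\frac12$ on $U$. In particular it is subharmonic. We claim that
\begin{equation}\label{margin}
U_1(w)\le U_1(x)+1-B^{1/6}\min(1,y^2/R^2),\qquad|x|\le X-2.
\end{equation}
For $|y|\ge B^{-2/5}$ this follows from \eqref{B2}. Otherwise put $m=\max(|y|,R)$, and choose a dyadic $r\in[4m,8m)$ and $a\in r\Z$ with $|x-a|\le r/2$. By \eqref{R} this pair occurs in the sum, and $w\in D(a,r)$. Now \eqref{margin} follows from \eqref{loc1}, because $1/5-3\delta>1/6$.

From \eqref{loc2} we get $U_1(x)\le\phi(x)+B^{1/5}$, and for every real $k$
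\begin{equation}\label{cost1}
\iint_{k\le x\le k+1}(U_1-U)\,dx\,dy\le C.
\end{equation}
Indeed, the pairs with a given $r$ contribute at most $CB^{1/5}r$, and $r\le CB^{-2/5}$.
\medskip

\noindent 3. Next we remove the Riesz measure from a neighborhood of the real axis, keeping part of the margin. Put
$$\omega(w)=\int_{|t|\le X-2}\frac{B(t)^{1/6}R(t)\,e^{-(w-t)^2}}{\bigl((w-t)^2+R(t)^2\bigr)^2}\,dt.$$
Let $|a|\le X-3$ and $|w-a|\le R(a)/10$. By \eqref{R}, both $|w-t\pm iR(t)|$ are comparable to $|a-t|+R(a)$. With \eqref{B1} this gives
$$|\omega(w)|\le CB(a)^{1/6}R(a)^{-2},\qquad\omega(a)\ge cB(a)^{1/6}R(a)^{-2}.$$
So there is $c_1\in(0,\frac1{10})$ such that $|\omega(w)-\omega(a)|\le\omega(a)/10$ for $|w-a|\le c_1R(a)$. Put
$$G=\{|x|<X-3,\ |y|<c_1R\},\qquad\Omega=\{|x|<X-4,\ |y|<c_1R/2\}.$$
Let $f$ be holomorphic in $G$ and real on $\R$, with $f''=c_2\omega$, and put $\Psi=\Rea f$. For a suitable small constant $c_2>0$,
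$$cB^{1/6}y^2/R^2\le\Psi(x)-\Psi(w)\le B^{1/6}y^2/R^2\quad\text{in }G.$$
By \eqref{margin}, $U_1-\Psi\in\mathcal R_1(G)$. Apply Lemma~\ref{sweep} to this function, add $\Psi$ to the result, and extend by $U_1$ outside $G$. We obtain a subharmonic function $V\ge U_1$, equal to $U_1$ outside $\overline\Omega$, with
\begin{equation}\label{margin2}
V(w)\le V(x)+1-cB^{1/6}\min(1,y^2/R^2),\qquad|x|\le X-3.
\end{equation}

Let $m$ be the supremum of $(V(w)-\phi(x))R^{1/2}$ for $|x|\le X-3$. Outside $\overline\Omega$ this expression is at most $3$. For $w\in\overline\Omega$ use the sub-mean inequality on the circle of radius $R/2$ about $w$. At most a third of this circle lies in $\overline\Omega$, and the mean of $\phi$ over it is at most $\phi(x)+R^{-1/2}$. Hence $m\le1+\sqrt2(3+m/3)$, and so
\begin{equation}\label{Vup}
V(w)\le\phi(x)+CR^{-1/2},\qquad|x|\le X-3.
\end{equation}
The integral of $\phi(x)-U(w)\ge0$ over $D(a,R(a))$ is at most $\pi R(a)^{3/2}$. So the integral of $V-U$ over the part of $\overline\Omega$ where $|x-a|\le R(a)/2$ is at most $CR(a)^{3/2}$. Covering by such intervals with bounded overlap, we see that \eqref{cost1} also holds for $V$.

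As $V=U$ for $|x|\ge X$, the function $V(\log z)/n$ is, up to a constant, the potential of a symmetric probability measure $\nu$ on $\overline\C$. The density of $\sigma$ on the cylinder is $O(e^{-2|x|})$, so Lemma~\ref{dist} gives
\begin{equation}\label{cost2}
d(\mu,\nu)\le C/n,\qquad W_2(\mu,\nu)\le C/\sqrt n.
\end{equation}

Let $|x|\le X-5$ and $\rho=B^{-\delta}R$. By \eqref{Vup}, Lemma~\ref{key} applies to $V-\Psi$ in $D(x,c_1R/4)$, with $T=B^q$ and $\beta=\delta/(2q)$. Adding $\Psi$, we find that $V=\Rea h_0$ in $D(x,2\rho)$, where $h_0$ is holomorphic and
\begin{equation}\label{h0}
|h_0''-b|\le b/10+\rho^{-2},\qquad cB^{1/6-2\delta}\rho^{-2}\le b\le B^{2q}.
\end{equation}
Here $b$ depends on $x$. Its upper bound follows from $V(x+\rho)+V(x-\rho)-2V(x)\le CR^{-1/2}$ and \eqref{R}.
\medskip

\noindent 4. Now we discretize $\nu$. Write $n\nu=\sum_{j=1}^{n/2}(\nu_j+\overline\nu_j)$ as in Lemma~\ref{part}, and choose independent random points $\zeta_j$ with laws $\nu_j$. Almost surely they lie in the support of $\nu$. Let $Q=\sum a_kz^k$ be a real polynomial with zeros $\zeta_j,\overline\zeta_j$. Points at infinity lower its degree, and we count them in $\mu[Q]$. By Lemma~\ref{part},
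\begin{equation}\label{cost3}
W_2(\mu[Q],\nu)\le C/\sqrt n.
\end{equation}
The kernel $\log\max([z,\zeta],1/n)$ differs from $\log[z,\zeta]$ by $O(n^{-2})$ in $L^1(\sigma)$. Using this kernel, Lemma~\ref{part} bounds the variance of $n(\Pi_{\mu[Q]}-\Pi_\nu)(z)$ by $C\log^3n$. So with probability at least $\frac12$,
\begin{equation}\label{cost4}
d(\mu[Q],\nu)\le Cn^{-1}(\log n)^{3/2}.
\end{equation}

For an integer $k$ with $|k|\le X$, put $[z,\zeta]_k=[e^{-k}z,e^{-k}\zeta]$. Then
$$\log|Q(e^w)|-V(w)=C_k+E_k(w),\qquad E_k(w)=n\int\log[e^w,\zeta]_k\,d(\mu[Q]-\nu)(\zeta),$$
where $C_k$ does not depend on $w$. Let $\mathcal A$ denote averaging in $w$ over discs of radius $\eta=B(k)^{-2q}$. For $|x-k|\le2$, the gradient of $\mathcal A\log[e^w,\zeta]_k$ with respect to $\zeta$, in the metric $[\cdot,\cdot]_k$, is at most $C/(\eta+[e^w,\zeta]_k)$. By Lemma~\ref{part}, $\mathcal AE_k(w)$ is a sum of independent centered random variables whose squared ranges add up to at most $C\log^3B(k)$. By Hoeffding's inequality its $p$th absolute moment is at most $C_p(\log B(k))^{3p/2}$. Take $p=(4q+2)/\delta$. Outside an event of probability $1/(100B(k))$,
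$$\iint_{|x-k|\le2}|\mathcal AE_k|^p\,dx\,dy\le B(k)^2,$$
and then H\"older's inequality gives
\begin{equation}\label{Ek}
|\mathcal A^2E_k(w)|\le B(k)^\delta,\qquad|x-k|\le1.
\end{equation}
By \eqref{B1}, the exceptional probabilities add up to less than $\frac1{10}$. We fix $Q$ satisfying \eqref{cost3}, \eqref{cost4}, and \eqref{Ek} for all $k$.
\medskip

\noindent 5. The function $Q(e^x)$ has no zeros for $|x|\le X-5$, and we choose the sign of $Q$ to make it positive there. Put $h(w)=\log Q(e^w)$ near this interval. Fix $x$ in the interval, and use Step~4 with the nearest integer $k$. Note that $\eta/\rho$ is small.

In $D(x,2\rho)$ the function $E_k$ is harmonic, so it equals $\mathcal A^2E_k$ in $D(x,3\rho/2)$. From \eqref{h0} and \eqref{Ek} we get
\begin{equation}\label{near}
|h''-b|\le b/5\quad\text{in }D(x,\rho),\qquad b\rho^2\ge B^{1/7},
\end{equation}
since $1/6-2\delta>1/7>\delta$. For $\rho\le|y|\le\pi$ we use subharmonicity, \eqref{Ek} and \eqref{margin2}:
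$$\log|Q(e^w)|\le\mathcal A^2V(w)+C_k+CB^\delta\le V(x)+Cb\eta^2+C_k+CB^\delta-cB^{1/6-2\delta}.$$
As $b\eta^2\le1$ and $V(x)+C_k\le h(x)+CB^\delta$, this yields
\begin{equation}\label{far}
|Q(e^{x+iy})|\le Q(e^x)\exp(-B^{1/7}),\qquad\rho\le|y|\le\pi.
\end{equation}
For $|y|\le\rho$, \eqref{near} gives $|Q(e^{x+iy})|\le Q(e^x)e^{-2by^2/5}$. In particular,
\begin{equation}\label{cauchy}
|a_j|e^{jx}\le Q(e^x)\quad\text{for all }j.
\end{equation}

Suppose now that $j=h'(x)$ is an integer. We have
$$\frac{a_je^{jx}}{Q(e^x)}=\frac1{2\pi}\int_{-\pi}^\pi\frac{Q(e^{x+iy})}{Q(e^x)}e^{-ijy}\,dy.$$
By \eqref{far} and $b\le B^{2q}$, the range $|y|\ge\rho$ contributes $o(b^{-1/2})$ as $B\to\infty$. In the remaining range put $y=t/\sqrt{h''(x)}$. By \eqref{near}, $|h'''|\le b/\rho$ in $D(x,\rho/2)$, so the integrand tends to $e^{-t^2/2}$. It is dominated by $e^{-t^2/3}$. Thus the right-hand side is $(1+o(1))(2\pi h''(x))^{-1/2}$, uniformly, and
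\begin{equation}\label{saddle}
a_je^{jx}\ge B^{-2q}Q(e^x),\qquad j=h'(x).
\end{equation}
Hence $a_j>0$ whenever $h'(5-X)\le j\le h'(X-5)$.
\medskip

\noindent 6. It remains to correct the first and the last coefficients. Put $x_0=5-X$ and $\tau=e^{7-X}$. Since $h''\ge B^{1/7}$, there is $x_1\in[x_0+1,x_0+2]$ such that $j_1=h'(x_1)$ is an integer. By \eqref{cauchy} and \eqref{saddle},
$$\sum_{j<h'(x_0)}|a_j|e^{jx_1}\le2e^{h(x_0)+h'(x_0)(x_1-x_0)}\le2e^{h(x_1)-cB(x_1)^{1/7}}<a_{j_1}e^{j_1x_1}.$$
The outer inequality persists when $e^{x_1}$ is replaced by $\tau\ge e^{x_1}$. Put $Q_-=\sum_{j\le j_1}a_jz^j$. The coefficient of $z^l$ in $Q_-(z+\tau)$ is
$$\tau^{-l}\sum_{j\le j_1}\binom jl a_j\tau^j\ge\tau^{-l}\binom{j_1}l\Bigl(a_{j_1}\tau^{j_1}-\sum_{j<h'(x_0)}|a_j|\tau^j\Bigr)\ge0.$$
Let
$$T_\tau(z)=\frac{z+\tau}{1+\tau z}=\tau+\frac{(1-\tau^2)z}{1+\tau z}.$$
It follows that $(1+\tau z)^nQ_-(T_\tau(z))$ has non-negative coefficients. By the symmetry $z\mapsto1/z$, the same is true of $Q_+=\sum_{j\ge j_2}a_jz^j$, where $j_2$ is defined analogously at the other end. For $j_1<j<j_2$ we have $a_j>0$ and $(z+\tau)^j(1+\tau z)^{n-j}\in\mathcal P_n$, and such $j$ exist. So
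$$P(z)=(1+\tau z)^nQ(T_\tau(z))$$
belongs to $\mathcal P_n$. Since $[T_\tau(z),z]\le2\tau$, passing from $Q$ to $P$ moves each zero by at most $2\tau$. Together with \eqref{cost2}, \eqref{cost3}, \eqref{cost4} and Lemma~\ref{dist}, this proves the Proposition.\qed

\section{Proof of Theorem 1}
Multiplying a polynomial by $1+z$ changes its empirical measure by $O(n^{-1/2})$ in $W_2$ and by $O(1/n)$ in $d$. So in the upper bounds of both theorems we may assume that $n$ is large and even.

Let $K$ be a large absolute constant, $\tau=K/\sqrt n$ and $X=\log(1/\tau)$. Let $s_j=2^j\tau$, where $j\ge0$ runs over the integers with $s_j\le\frac12$. For $0<s\le\frac12$ let $\mu_s$ be the image of $\mu$ under $T_s^{-1}$. Put $\tilde\mu=\sum\gamma_j\mu_{s_j}$, where the $\gamma_j$ are proportional to $8^{-j}$ and add up to $1$. Then
$$W_2(\tilde\mu,\mu)^2\le4\sum\gamma_js_j^2\le C\tau^2.$$
It suffices to show that the Proposition applies to $\tilde\mu$ with $q=4$.

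Write $z=e^w$ and $r=e^x$. Up to a constant, the function $U$ associated with $\mu_s$ is $U_s(w)=n\log|1+sz|+nu(T_s(z))$. We have
$$U_s(w)\le\Phi(\log|z+s|,\log|1+sz|),\qquad\Phi(\alpha,\beta)=n\beta+\phi(\alpha-\beta),$$
with equality for $y=0$. The function $\Phi$ is non-decreasing in both variables. With $a(r,s)=rs/(r+s)^2\le\frac14$,
\begin{equation}\label{elem}
\log|z+s|\le\log(r+s)-a(r,s)y^2/5,
\end{equation}
and likewise $\log|1+sz|\le\log(1+rs)-a(1/r,s)y^2/5$.

Let $N(t)$ be the mean of the one-sided derivatives of $\phi$ at $\log t$, and put $N^*(t)=n-N(1/t)$. Decrease both arguments of $\Phi$ by the same amount, or only one of them. Since $s\le T_s(r)\le1/s$ and $\pi^2/20<\log2$, we obtain
$$U_s(x)-U_s(w)\ge\frac{y^2}5\max\left\{\frac{ns}{8\cosh x},\ a(r,s)N(s/2),\ a(1/r,s)N^*(s/2)\right\}.$$
So $\tilde\mu\in\M$, and the first inequality in \eqref{B2} holds for $\tilde\mu$ with
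$$B(x)=c\left(\frac{n\tau}{\cosh x}+\sum_j8^{-j}\bigl(a(r,s_j)N(s_j/2)+a(1/r,s_j)N^*(s_j/2)\bigr)\right).$$
Each term has logarithmic derivative at most $1$ in modulus. Also $B(x)\ge cK^2e^{X-|x|}$. Hence $B\ge A$ and \eqref{B1} hold for large $K$.

It remains to check the second inequality in \eqref{B2}. By the symmetry $z\mapsto1/z$ we may assume $\tau\le r\le1$. The quantity $H(x,1)$ for $\tilde\mu$ is at most the slope of $\sum\gamma_jU_{s_j}$ at $x+1$, which is at most
$$C\sum_j8^{-j}\left(\frac r{r+s_j}N(3r+s_j)+nrs_j\right).$$
The terms $nrs_j$ contribute at most $Cnr\tau\le CB$. For the other terms, let $i$ be minimal with $s_i\ge8\max(r,s_j)$. If $i$ exists, the $j$th term is at most
$$C(s_i/s_j)^3\,8^{-i}a(r,s_i)N(s_i/2).$$
For $s_j\ge r$ we have $i=j+3$, so these terms add up to at most $CB$. Those with $s_j<r$ add up to at most $C(r/\tau)^3B$. If $i$ does not exist, then $s_j\ge\frac1{32}$ or $r\ge\frac1{32}$, and we use $N\le n$. The total contribution is at most $Cn\tau^3r\le CB$ in the first case, and at most $Cn\le C(r/\tau)B$ in the second. Since $B\ge cK^2r/\tau$, we conclude that
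$$H(x,1)\le C(r/\tau)^3B\le B^4$$
for large $K$. This proves the first statement of Theorem~1.

The upper bound in \eqref{allp} follows from $W_p\le W_2$ for $p\le2$ and $W_p^p\le W_2^2$ for $p\ge2$. For the lower bound, note first that $\sigma\in\M$. Any $n$ discs of radius $c/\sqrt n$ cover less than half of the sphere, so $W_p(\mu[P],\sigma)\ge c/(2\sqrt n)$. Next, the measure
$$\mu=\left(1-\frac1{2n}\right)\delta_{-1}+\frac1{2n}\delta_0$$
belongs to $\M$. The $\mu[P]$-mass of $\{z\colon[z,0]<\frac13\}$ is a multiple of $1/n$, and $[0,-1]>\frac23$. So every transport moves mass at least $1/(2n)$ by at least $\frac13$. Thus $W_p(\mu[P],\mu)\ge\frac13(2n)^{-1/p}$.\qed

\section{Proof of Theorem 2}
For the upper bound let $0<\varepsilon<1$, $X=\log n$ and $\theta=n^{\varepsilon/2-1}$. Put $\tilde\mu=(1-\theta)\mu+\theta\mu_0$, where $\mu_0$ is uniformly distributed on the points $-e^j$, $j\in\Z$, $|j|\le X$. Then $d(\tilde\mu,\mu)\le C\theta$. By \eqref{elem}, which holds for all $s>0$, the Proposition applies to $\tilde\mu$ with $B=n^{\varepsilon/4}$ and $q=4/\varepsilon$, once $n$ is large. This gives the upper bound.

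For the lower bound we construct a potential which, on many circles, nearly attains its maximum at points where a polynomial with positive coefficients cannot.

\begin{lemma}\label{block}
For every $m\ge1$ there is a real polynomial $g_m$ of degree at most $Cm$, with $g_m(0)=0$ and coefficients at most $e^{Cm^2}$ in modulus, such that
$$Y_m(\rho,\theta):=g_m(\rho)-\Rea g_m(\rho e^{i\theta})\ge0$$
for all $\rho>0$ and $\theta$, and
$$Y_m(e^{2j},\pi/2)\le\tfrac1{100},\qquad Y_m(e^{2j},\pi)\ge4,\qquad1\le j\le m.$$
\end{lemma}
\begin{proof}
Let $p$ be the Hermite interpolant of $2\sqrt t$ with double nodes $e^{4j}$, $1\le j\le m$. By Newton's formula its coefficients are at most $e^{Cm^2}$ in modulus. The derivatives of $\sqrt t$ of positive even order are negative, so $p(t)\ge2\sqrt t$ for $t>0$. Put $g(\zeta)=\zeta^5p(\zeta^2)-\zeta^6$, and define $Y$ from $g$ as in the statement. Then
$$Y(\rho,\pm\pi/2)=\rho^5\bigl(p(\rho^2)-2\rho\bigr)\ge0,\qquad Y(\rho,\pi)\ge4\rho^6,$$
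with equality in the first inequality for $\rho=e^{2j}$. The first two derivatives of $Y$ in $\theta$ are bounded by $\Gamma=e^{Cm^2}(\rho^5+\rho^{4m+3})$. Put
$$g_m(\zeta)=g(\zeta)+\lambda\zeta+\Lambda(\zeta^4+\zeta^{4k}+\zeta^{4k+4}),\qquad\lambda=e^{-2m}/100,\quad k=2m+2.$$
The last two assertions hold for any $\Lambda>0$.

Write $\theta=l\pi/2+t$ with $|t|\le\pi/4$. Since $|\sin2t|\le|\sin2kt|+|\sin(2k+2)t|$, the terms with $\Lambda$ contribute at least $c\Lambda(\rho^4+\rho^{4k})t^2$ to $Y_m$. If $4\mid l$, then $Y\ge-\Gamma t^2$. Otherwise $Y\ge-\Gamma|t|$, and $\lambda\zeta$ contributes at least $\lambda\rho/4$. For $\Lambda=e^{C'm^2}$ with large $C'$ we have
$$\Gamma\le c\Lambda(\rho^4+\rho^{4k}),\qquad\Gamma^2\le c\Lambda(\rho^4+\rho^{4k})\lambda\rho.$$
So $Y_m\ge0$ in both cases.
\end{proof}

Let $L=4^l$ be the largest power of $4$ not exceeding $c_3\log n$, where $c_3>0$ is small. Put $I=\lfloor l/4\rfloor$, and for $1\le k\le I$
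$$m_k=4^k\le L^{1/4},\qquad N_k=L/m_k,\qquad x_k=-1+\frac k{2I}.$$
Define
$$h(z)=\sum_{k=1}^Ig_{m_k}\bigl((e^{-x_k}z)^{N_k}\bigr).$$
For $|z|\le4$ we have $|h|\le e^{CL}\le n/10$, if $c_3$ is small. Put $u=\max\{\Rea h/n,\ \log|z/3|\}$ for $|z|\le4$, and $u=\log|z/3|$ for $|z|\ge4$. Up to a constant, this is the potential of a measure $\mu\in\M$. For $|z|\le2$ we have $nu=\Rea h$.

Let $P\in\mathcal P_n$ and $E=n\,d(\mu[P],\mu)$. After multiplying $P$ by a positive constant, the entire function $G=Pe^{-h}$ satisfies $\int_{|z|<2}\bigl|\log|G|\bigr|\,d\sigma\le E$. The function $\psi(x)=\log\max_{|z|=e^x}|G(z)|$ is convex and non-decreasing, and the sub-mean inequality gives $|\psi|\le CE$ on $[-2,\frac12]$. So its right derivative satisfies $0\le\psi'\le CE$ on $[-1,0]$.

Consider the points $x=x_k+2j/N_k$, $1\le j\le m_k$. The intervals $(x-1/N_k,x+1/N_k)$ lie in $[x_k,x_k+3L^{-1/2}]$. For large $n$ they are therefore pairwise disjoint and contained in $[-1,0]$. We claim that for large $n$
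\begin{equation}\label{event}
\psi'(x+1/N_k)-\psi'(x-1/N_k)\ge cN_k
\end{equation}
at each of these points. Summation then gives $CE\ge c\sum m_kN_k=cLI$, which is the required bound.

Write $N=N_k$. On the circle $|z|=e^x$, the summands of $h$ with index less than $k$ are invariant under rotation by $\pi/(2N)$. Those with index greater than $k$ add up to at most $I\exp(CL^{1/2}-L^{3/4}/(4I))=o(1)$. Put
$$\gamma(t)=\frac{P(e^{x+it/N})}{P(e^x)},\qquad G_1(w)=G(e^{x+w/N})\exp\bigl(-\psi(x)-\psi'(x)w/N\bigr).$$
Then, uniformly for $t\in\frac\pi2\Z$,
\begin{equation}\label{gamma}
|\gamma(t)|=\exp\bigl(-Y_{m_k}(e^{2j},t)+o(1)\bigr)\,\frac{|G_1(it)|}{|G_1(0)|}.
\end{equation}
Suppose that the claim fails. Then along a sequence with $n\to\infty$ the left side of \eqref{event} is $o(N)$, and $|G_1|\le1+o(1)$ in the strip $|\Rea w|\le1$. By the Schwarz--Pick lemma, if $|G_1|\to1$ at some points of the imaginary axis, then $|G_1|\to1$ at points of this axis within bounded distance from them. The maximum of $|G_1|$ on the imaginary axis is $1$, so $|G_1(it)|\to1$ for suitable $t\in2\pi\Z$. Since $|\gamma|\le1$, \eqref{gamma} shows that $|G_1(0)|\to1$. Hence also $|G_1(i\pi/2)|\to1$ and $|G_1(i\pi)|\to1$, and \eqref{gamma} gives
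$$|\gamma(\pi/2)|\ge e^{-1/100}-o(1),\qquad|\gamma(\pi)|\le e^{-4}+o(1).$$
But $|\gamma|^2$ is a convex combination of functions $\cos\alpha t$, because $P$ has positive coefficients. So $1-|\gamma(\pi)|^2\le4(1-|\gamma(\pi/2)|^2)$. This contradiction proves \eqref{event} and Theorem~2.\qed

\section*{Appendix: Potentials and distances}
We used the following facts; see \cite[Theorems 3.2.12 and 3.2.13]{H} and \cite[Theorems 5.4.2 and 3.1.3]{Ra}, respectively.
\medskip

\noindent{\bf Theorem B.} {\em A locally uniformly bounded sequence of subharmonic functions has a subsequence converging in $L^1_{\rm loc}$ to a subharmonic function. If subharmonic functions $v_j$ converge in $L^1_{\rm loc}$ to a subharmonic function $v$, then $\nabla v_j\to\nabla v$ in $L^1_{\rm loc}$, and $\limsup_j\sup_Kv_j\le\sup_Kv$ for compact $K$.}
\medskip

\noindent{\bf Theorem C.} {\em Let $v$ be subharmonic in a plane domain.

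{\rm(a)} If $t<v(a)$, then $v\ge t$ on arbitrarily small circles centered at $a$.

{\rm(b)} If the restriction of $v$ to the support of its Riesz measure is finite and continuous, then $v$ is continuous.}
\medskip

The first inequality in the next lemma is a version of Rio's inequality, proved in all dimensions by Bo{\l}botowski and Bouchitt\'e \cite{BB}. We include a proof of the form needed here.

\begin{lemma}\label{dist}
For probability measures on $\overline\C$,
$$cW_2(\mu,\nu)^2\le d(\mu,\nu)\le CW_1(\mu,\nu).$$
Moreover, $d(\mu,\nu)\le2\int|\Pi_\mu-\Pi_\nu-t|\,d\sigma$ for every real $t$.
\end{lemma}
\begin{proof}
The last statement holds because $\Pi_\mu-\Pi_\nu$ has mean zero. The upper bound holds because $1/[z,\zeta]$ is integrable with respect to $\sigma$.

The support of an optimal plan for $W_2$ lies in the graph of the subdifferential of a convex function $\Phi$ on $\R^3$. Put
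$$\chi(m)=\min_{a\in\R^3}\left(\Phi(a)+\tfrac12|2m-a|^2\right)-|m|^2.$$
The minimum is a convex function of $m$ with Hessian at most $4$, so $\nabla\chi$ is $2$-Lipschitz. For $(a,b)$ in the support of the plan, $\nabla\chi(\frac{a+b}2)=b-a$, and hence $\chi(b)-\chi(a)\ge\frac12|b-a|^2$. The gradient of $\chi$ is bounded on the sphere by an absolute constant, and therefore so is its spherical Laplacian. Thus
$$\tfrac12W_2(\mu,\nu)^2\le\int\chi\,d(\nu-\mu)=C\int(\Pi_\nu-\Pi_\mu)\Delta\chi\,d\sigma\le Cd(\mu,\nu).\qedhere$$
\end{proof}

Cutting a Riesz measure into pieces of integer mass is the usual first step in approximating subharmonic functions \cite{Y,LM}. We cut along a Hilbert curve, a known device in stratified sampling \cite{HO}.

\begin{lemma}\label{part}
Let $\nu$ be a symmetric probability measure on $\overline\C$, and let $n$ be even. Then $n\nu=\sum_{j=1}^{n/2}(\nu_j+\overline\nu_j)$, where $\nu_j$ is a probability measure on a compact set $S_j$, $\overline\nu_j$ is its mirror image, and the following holds in each of the metrics $[z,\zeta]_k=[e^{-k}z,e^{-k}\zeta]$, $k\in\Z$. We have $\sum(\diam S_j)^2\le C$. If $0<\eta\le\frac12$, $z_0\in\overline\C$, and $f$ is Lipschitz with $|\nabla f(\zeta)|\le1/(\eta+[z_0,\zeta]_k)$, then
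$$\sum_j(\osc_{S_j}f)^2\le C\log^3(1/\eta).$$
\end{lemma}
\begin{proof}
Concatenate Hilbert curves in the squares $[j\pi,(j+1)\pi]\times[0,\pi]$, and apply the exponential map. This gives a continuous map $\gamma$ of $[-\infty,\infty]$ onto the closed upper hemisphere. Write $n\nu=\nu^++\overline{\nu^+}$ with $\nu^+$ on this hemisphere. Lift $\nu^+$ by the least-preimage map, and cut the lifted measure into consecutive pieces of mass $1$, splitting atoms if necessary. The pieces lie on closed intervals $J_j$ with disjoint interiors. Let $\nu_j$ be their images and $S_j=\gamma(J_j)$. The $S_j$ overlap in sets of zero area.

Let $\sigma_k$ be the area in the metric $[\cdot,\cdot]_k$. Let $\xi$ be the minimum of $\bigl|\log|z|-k\bigr|$ on $S_j$, and $l=\min(1,|J_j|)$. Since the Hilbert curve preserves measure and is H\"older continuous with exponent $\frac12$,
$$d_j:=\diam S_j\le Ce^{-\xi}\sqrt l,\qquad\sigma_k(S_j)\ge ce^{-2\xi}l.$$
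So $d_j^2\le C\sigma_k(S_j)$, which proves the first assertion.

Let $t_j=\eta+\operatorname{dist}(z_0,S_j)$. We always have $\osc_{S_j}f\le C\log(1/\eta)$, and $\osc_{S_j}f\le Cd_j/t_j$ if $d_j\le t_j/2$. Hence
$$(\osc_{S_j}f)^2\le C\log^2(1/\eta)\frac{d_j^2}{(d_j+t_j)^2}\le C\log^2(1/\eta)\int_{S_j}\frac{d\sigma_k(\zeta)}{(\eta+[z_0,\zeta]_k)^2}.$$
Summing over $j$ gives the second assertion.
\end{proof}

\end{document}
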